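# HYPERBOLIC 3-MANIFOLDS WITH TWO REDUCIBLE DEHN FILLINGS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct four families of hyperbolic 3-manifolds with two reducible Dehn fillings, one for each order $n=2,3,4,6$ of a rotation of the torus. Each family has unbounded volume. For $n=2$ the manifolds have two boundary tori. For $n=6$ one filling is the sum of $L(6,1)$ and a lens space of arbitrarily large order, which answers a question of Hoffman and Matignon in the negative. Conversely, we classify the hyperbolic manifolds with two reducible fillings in which a spine of a lens space summand meets the core twice, with opposite signs. None of them has a third reducible filling.

## §1. Introduction

All 3-manifolds are compact and orientable, and homeomorphisms need not preserve orientation. We call $M$ *hyperbolic* if its interior has a complete hyperbolic metric of finite volume. For a slope $r$ on a torus $T_0\subset\partial M$, write $M(r)$ for the Dehn filling along $r$, and call $r$ *reducing* if $M(r)$ is reducible. The distance between slopes is denoted by $\Delta$. We write $L_m$ for a lens space whose fundamental group has order $m$, and $D(k,l)$ for a Seifert fiber space over the disk with two cone points, of orders $k$ and $l$.

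Gordon and Luecke [GLu] proved that distinct reducing slopes of a hyperbolic manifold have distance one, so there are at most three. Gordon and Litherland [GLi] found the first example with two. Eudave-Muñoz and Wu [EW, Theorem 0.2] found infinitely many with two boundary tori. Their fillings are $RP^3\#D(2,2)$ and $RP^3\#D(2p,2p)$, and their volumes are bounded because they form a twist family. Hoffman and Matignon [HM] gave a further family, in which the fillings are sums of two lens spaces.

Two questions from [HM, §4] are recorded as open by Dunfield [Du].

1. Can there be three reducible fillings?
2. If there are two, must each have $L(2,1)$, $L(3,1)$ or $L(4,1)$ as a summand?

The second has a positive answer for all 14 manifolds with two such fillings in Dunfield's census. Our results are as follows.

**Theorem 1.1.** *Let $(n,k,l)$ be $(3,3,3)$, $(4,2,4)$ or $(6,2,3)$. For coprime integers $p,q$, put $m=p^2+q^2$ if $n=4$, and $m=p^2+pq+q^2$ otherwise. If $m\ge2$, there is a hyperbolic manifold with one boundary torus and exactly two reducible Dehn fillings,*
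$$L(k,1)\#L(l,1)\qquad\text{and}\qquad L(n,1)\#L_m .$$
*For each $n$, the volumes of these manifolds are unbounded.*

Taking $n=6$ and $m=7,13,19,\dots$ gives infinitely many counterexamples to the second question.

**Theorem 1.2.** *For coprime integers $p,q$ with $q\geq 2$, there is a hyperbolic manifold with boundary tori $T_0,T_1$ and exactly two reducible Dehn fillings on $T_0$,*
$$RP^3\#D(2,2)\qquad\text{and}\qquad RP^3\#D(q,q).$$
*The volumes of these manifolds are unbounded.*

These families exhaust a natural class. A *spine of order $n\ge2$* for a slope $\alpha$ consists of a knot $B\subset \operatorname{Int}M$ and a properly embedded disk $D\subset M(\alpha)-\operatorname{Int}N(B)$ such that:

- $\partial D$ lies on $\partial N(B)$ and has distance $n$ from the meridian of $B$;
- $D$ meets the core of the filling transversely in exactly two points, of opposite signs.

A neighborhood of $N(B)\cup D$ is then a punctured $L_n$. Any projective plane meeting the core twice gives a spine of order 2: take $B$ to be a one-sided curve on it, and slide $B$ across one of the two points if the signs agree.

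**Theorem 1.3.** *Let $\alpha\neq\beta$ be reducing slopes on a boundary torus $T_0$ of a hyperbolic manifold $M$, and suppose $\alpha$ has a spine of order $n$. Then $n\in\{2,3,4,6\}$. If $n\geq 3$, then $M$ is one of the manifolds constructed for Theorem 1.1. If $n=2$, then $M$ is one of those constructed for Theorem 1.2, or a Dehn filling of one along $T_1$. In every case $\alpha$ and $\beta$ are the only reducing slopes on $T_0$.*

These theorems follow from Theorems 3.3, 4.6 and 5.1 below. Theorem 1.3 answers the first question for manifolds with such a spine. We do not settle that question in general. Nor do we know whether both fillings can avoid small summands, since in each of our examples one filling has a summand of order 2 or 3.

Our knots lie on genus one fibers. This idea comes from Berge [Be], and Baker [Ba] used it to construct knots of large volume with one reducible filling and one lens space filling. What we add is to take the monodromy periodic and to fill the binding along the Seifert fiber. The excluded case $n=6$, $m=1$ corresponds to the example of Boyer and Zhang [BZ2, Example 7.8]. Some members of our families probably coincide with examples in [GLi], [EW] and [HM]; we have not checked this and do not use it. The use of Scharlemann's theorem in §3 follows [EW], and the graph arguments in §4 adapt those of [Wu], [GLu] and [BZ1].

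## §2. Knots on periodic fibers

In this section we define the manifolds and compute their fillings. Fix $n\in\{2,3,4,6\}$ and let $\zeta=e^{2\pi i/n}$. Let $\eta=i$ for $n=2,4$, and $\eta=e^{\pi i/3}$ for $n=3,6$. Put $\Lambda=\mathbb Z+\mathbb Z\eta$.

Let $F$ be the torus $\mathbb C/\Lambda$ with a small open round disk about $0$ removed. Then $H_1(F)=\Lambda$, with intersection form normalized by $\langle1,\eta\rangle=1$. Multiplication by $\zeta$ is a homeomorphism $\varphi$ of $F$ of order $n$. Define
$$X_n=F\times[0,1]\,/\,(x,1)\sim(\varphi x,0),$$
and identify $F$ with $F\times0$.

The segments $x\times[0,1]$ fit together into a Seifert fibration of $X_n$. The base orbifold $O=F/\varphi$ is a disk with cone points of orders $(2,2,2)$, $(3,3)$, $(2,4)$, $(2,3)$ for $n=2,3,4,6$ respectively. Let $s$ be the fiber slope on $\partial X_n$, so that $\Delta(s,\partial F)=n$. Put $Y_n=X_n(s)$, and let $B$ be the core of this filling. Then $\pi_1(Y_n)$ is the orbifold group of $O$.

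Let $E\subset F$ be the union of the arcs given by the segments from $0$ to the points $\zeta^j$. The Seifert fibers through $E$ form an annulus if $n=3$, and a Möbius band if $n$ is even. Let $A$ be this annulus, or the frontier of a fibered neighborhood of this Möbius band. Then $A\cap F$ consists of $n$ arcs, in the directions $\zeta^j$ for $0\le j<n$. Capping off $A$ with two meridian disks of $N(B)$ gives a sphere $S\subset Y_n$.

For $n\geq3$ put $Y=Y_n$. For $n=2$, let $c\subset F\times\frac12$ be the curve $\operatorname{Im}z=\frac12$, and put $Y=Y_2-\operatorname{Int}N(c)$ and $T_1=\partial Y$. Note that $c$ is disjoint from $S$.

For a primitive $v=p+q\eta\in\Lambda$, let $K=K_v$ be a simple closed curve on $F$ in the class $v$. Define
$$M_n(v)=Y-\operatorname{Int}N(K),\qquad T_0=\partial N(K).$$
Let $\infty$ be the meridian of $K$, and let $0$ be the slope of $F\cap T_0$. For $n\ge3$ put
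$$m=|\langle v,\zeta v\rangle|=|v|^2,$$
which is the number $m$ of Theorem 1.1. We call $v$ *admissible* if $n\ge3$ and $m\ge2$, or if $n=2$ and $|q|\ge2$.

**Lemma 2.1.** *For admissible $v$, the manifold $M=M_n(v)$ has the following fillings, and the slope $0$ has a spine of order $n$.*

| $n$ | $M(\infty)=Y$ | $M(0)$ |
|---|---|---|
| 2 | $RP^3\#D(2,2)$ | $RP^3\#D(\lvert q\rvert,\lvert q\rvert)$ |
| 3 | $L(3,1)\#L(3,1)$ | $L(3,1)\#L_m$ |
| 4 | $L(2,1)\#L(4,1)$ | $L(4,1)\#L_m$ |
| 6 | $L(2,1)\#L(3,1)$ | $L(6,1)\#L_m$ |

*Proof.* The sphere $S$ splits $Y_n$ into the two sides of $A$, each filled along its Seifert fiber. A side containing a single singular fiber, of order $k$, contributes a summand $L_k$. This gives $M(\infty)$ for $n\ge3$, and the summand $RP^3$ for $n=2$.

For $n=2$, the other side is the mapping torus of an annulus with core $c$, under a map that interchanges its boundary circles. It is therefore a circle bundle over the Möbius band, with $c$ as a fiber. The filling slope meets this new fiber once, so the filled manifold is a circle bundle over $RP^2$. Removing $c$ leaves the twisted $I$-bundle over the Klein bottle, which is $D(2,2)$.

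Now perform $0$-surgery on $K$ in $X_n$. This compresses $F$ to a disk $D$ with $\partial D=\partial F$, which meets the new core twice with opposite signs. Cutting along $D$ leaves $F\times[0,1]$ with 2-handles attached along $K_v\times0$ and $K_{\zeta^{-1}v}\times1$. This is a punctured copy of the closed manifold $L$ with genus one Heegaard diagram $(v,\zeta^{-1}v)$. So the surgered manifold is $(S^1\times D^2)\#L$, with meridian disk $D$. Filling along $s$ gives $L(n,1)\#L$, and $(B,D)$ is a spine of order $n$.

For $n\ge3$ we have $L=L_m$. For $n=2$ we have $L=S^1\times S^2$, and $c$ is a curve on the Heegaard torus that meets both meridians $|q|$ times. Its exterior is $D(|q|,|q|)$. $\square$

**Lemma 2.2.** *Suppose $v$ is admissible.*

*(1) $K$ meets every essential sphere in $Y$ at least four times.*

*(2) $K$ is not a proper power in $\pi_1(Y)$. In particular, it is nontrivial.*

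*(3) If $n=2$, there is a homomorphism of $\pi_1(Y)$ which kills $\pi_1(T_1)$ and sends $K$ to an element of infinite order.*

*Proof.* (1) Since $Y$ is a sum of two irreducible manifolds, every essential sphere in it is isotopic to $S$. The sphere $S$ splits $\pi_1(Y_n)$ as a free product. The Bass–Serre tree of this splitting is dual to the lifts of the arcs $A\cap F$ to the universal cover of $O$, which is also the universal cover of $F$. The translation length of $K$ on this tree is at least
$$\sum_{j=0}^{n-1}|\langle v,\zeta^j\rangle| ,$$
so every loop homotopic to $K$ meets $S$ at least this many times. For $n=2,3,4,6$ the sum equals, respectively,
$$2|q|,\qquad |p|+|q|+|p+q|,\qquad 2(|p|+|q|),\qquad 2(|p|+|q|+|p+q|).$$
Each of these is at least 4 when $v$ is admissible.

(2) The complement in $\mathbb C$ of the disks about the lattice points is a regular cover of $O$. This gives a homomorphism from $\pi_1(Y)$ to the group of maps $z\mapsto\zeta^jz+\lambda$, $\lambda\in\Lambda$, under which $K$ goes to translation by $v$. Every element of infinite order in that group is a translation, and $v$ is primitive. Hence $K$ is not a proper power.

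(3) Let the maps $z\mapsto\pm z+\lambda$ act on $\operatorname{Im}z$. Both $c$ and its meridian act trivially, while $K$ translates by $q$. $\square$

## §3. Hyperbolicity

In this section $M=M_n(v)$ with $v$ admissible. We show that $M$ is hyperbolic, using two known results.

**Theorem A** (Scharlemann [Sch, Theorem 6.1]). *Let $W$ be irreducible and $\partial$-irreducible, and let $r\ne r'$ be slopes on a torus $T_0\subset\partial W$. If $W(r)$ is $\partial$-reducible and $W(r')$ is reducible, then the core of the $r$-filling is a nontrivial cable knot with cabling slope $r'$. In particular, $T_0$ is a boundary component of a cable space in $W$.*

**Theorem B** (Gabai [Ga]). *Suppose a knot in a solid torus does not lie in a ball and has a nontrivial surgery yielding a solid torus. Then it is a 0- or 1-bridge braid.*

**Lemma 3.1.** *$M$ is irreducible, $\partial$-irreducible, and not Seifert fibered.*

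*Proof.* A reducing sphere in $M$ would either be essential in $Y$ or bound a ball containing $K$. Lemma 2.2(1) and (2) exclude these possibilities.

In a Seifert fiber space, every slope on $T_0$ but at most one gives a Seifert fibered filling. The only reducible Seifert fiber spaces are $S^1\times S^2$ and $RP^3\#RP^3$. So Lemma 2.1 shows that $M$ is not Seifert fibered. In particular $M$ is not a solid torus, and hence it is $\partial$-irreducible. $\square$

**Lemma 3.2.** *$M$ is atoroidal.*

*Proof.* Suppose $T$ is an essential torus in $M$. Since $H_2(Y)=0$, it separates $M$ into pieces $W$ and $W'$, where $T_0\subset W$. Both pieces are irreducible and $\partial$-irreducible.

CLAIM. *$T$ is compressible in $W(\infty)$.*

Suppose not. Write $W(\infty)=W_0\#Z$, where $W_0$ is the prime summand containing $T$. Then $W_0\cup W'$ is an irreducible summand of $Y$ containing an incompressible torus. This forces $n=2$, $W_0\cup W'=D(2,2)$ and $Z=RP^3$.

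Every incompressible torus in $D(2,2)$ is boundary parallel. As $T$ is essential in $M$, the product region between $T$ and $T_1$ is $W_0$. Thus $K$ lies in a submanifold whose fundamental group is $\pi_1(T_1)*\mathbb Z/2$. Any homomorphism killing $\pi_1(T_1)$ then sends $K$ to an element of order at most 2. This contradicts Lemma 2.2(3) and proves the claim.

If $W(0)$ were reducible, Theorem A would make $K$ a cable knot, and hence a proper power. So $W(0)$ is irreducible. Since $M(0)$ is reducible, $T$ must compress in $W(0)$, and therefore $W(0)$ is a solid torus.

If $W(\infty)$ were reducible, Theorem A would show that $\infty$ is a cabling slope. The cabling annulus would then cap off to a sphere that meets $K$ twice and bounds a punctured lens space in $Y$. This sphere would be essential, since $Y$ is not a lens space, contradicting Lemma 2.2(1).

So $W(\infty)$ is also a solid torus, and $K$ is a closed braid in it by Theorem B. The braid has at least two strands, because $T$ is not parallel to $T_0$. Hence $K$ is a proper power, contradicting Lemma 2.2(2). $\square$

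By Thurston's hyperbolization theorem [Th], the last two lemmas give the following.

**Theorem 3.3.** *For admissible $v$, the manifold $M_n(v)$ is hyperbolic, and it has the two reducible fillings listed in Lemma 2.1.* $\square$

## §4. Manifolds with a twice punctured spine

In this section we prove Theorem 1.3. Let $M,\alpha,\beta$ be as in that theorem, and let $(B,D)$ be the spine. By [GLu], $\Delta(\alpha,\beta)=1$. Put
$$N=M-\operatorname{Int}N(B),\qquad T_B=\partial N(B),\qquad X=N(\beta).$$
Let $s$ be the meridian of $B$, and let $K$ be the core of the $\beta$-filling. Thus $X(s)=M(\beta)$.

The surface $D\cap N$ has two oppositely oriented boundary curves on $T_0$. They are longitudes of $K$, so they cobound an annulus in the filling solid torus whose core is $K$. Adding this annulus gives a once punctured torus $F\subset X$ with $\Delta(\partial F,s)=n$. The knot $K$ is a nonseparating curve on $F$, with framing $\alpha$.

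**Lemma 4.1.** *$X$ is irreducible, and $T_B$ and $F$ are incompressible in $X$.*

*Proof.* The knot $B$ is homotopically nontrivial in $M(\alpha)$, so it does not lie in a ball in $M$. Hence $N$ is irreducible. Having at least two boundary tori, $N$ is also $\partial$-irreducible.

The disk $D$ shows that $N(\alpha)$ is $\partial$-reducible. If $X$ were reducible, then by Theorem A the torus $T_0$ would be a boundary component of a cable space in $M$. This is impossible in a hyperbolic manifold.

If $T_B$ were compressible, $X$ would be a solid torus with meridian $\partial F$, and $X(s)$ would be irreducible. Finally, a compression of $F$ would produce a compressing disk for $T_B$. $\square$

Choose an essential sphere $S\subset X(s)$ that meets $N(B)$ in as few meridian disks as possible, say $d$. By minimality and Lemma 4.1, $d\ge2$, and $P=S\cap X$ is incompressible and $\partial$-incompressible. Isotope $P$ to meet $F$ minimally. Then every arc of $F\cap P$ is essential in $F$, and no circle of $F\cap P$ bounds a disk in $F$.

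Label the curves of $\partial P$ by $\mathbb Z/d$ in their order along $T_B$. Number the $nd$ points of $\partial F\cap\partial P$ consecutively along $\partial F$, so that point $j$ has label $j \bmod d$. There are $h=nd/2$ arcs of intersection.

Points with the same label have the same intersection sign, while the two ends of an arc have opposite signs. So $d$ is even, and *the two ends of an arc have different labels*.

The pieces of $F$ cut along $P$ are called *faces*, and their arcs on $\partial F$ are called *corners*. A *Scharlemann face* is a disk face all of whose corners run between the same two consecutive labels.

**Lemma 4.2.** *Suppose $d\ge4$.*

*(1) There are no two Scharlemann faces with disjoint pairs of labels.*

*(2) There are no four consecutive parallel arcs labeled $i-1,i,i+1,i+2$ at one end and $i+2,i+1,i,i-1$ at the other.*

*Proof.* Since $X(s)$ is reducible, any sphere bounding a punctured lens space in it is essential. In each case we find such a sphere meeting $B$ fewer than $d$ times.

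(1) The edges of a Scharlemann face, together with the two meridian disks they join, form a connected subgraph of $S$. Disjoint pairs of labels give disjoint subgraphs, and these lie in disjoint disks of $S$. One of these disks, $G$, contains $e\le d/2$ points of $B$.

Let $f$ be the corresponding face, and let $H$ be the segment of $N(B)$ containing its corners. The boundary of $f$ runs at least twice over $H$, always in the same direction. So a neighborhood of $G\cup H\cup f$ is a punctured lens space. Its boundary meets $B$ in $2e-2<d$ points.

(2) Shrink $N(B)$ to $B$. The middle bigon becomes a Möbius band $R_1$, and the three bigons together become a larger Möbius band $R_2$. The curves $\partial R_1$ and $\partial R_2$ bound disjoint disks $G_1,G_2\subset S$. If $G_j$ has $e_j$ points of $B$ in its interior, then $e_1+e_2\le d-4$.

Each $R_j\cup G_j$ is a projective plane containing one arc of $B$. After a perturbation it meets $B$ in at most $e_j+1$ points. For one value of $j$, the boundary of its neighborhood therefore meets $B$ at most $d-2$ times. $\square$

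**Lemma 4.3.** *$d=2$.*

*Proof.* Suppose $d\ge4$. Disjoint essential arcs in a once punctured torus fall into at most three parallel families. A family of $e$ arcs joins a block of points $u+1,\dots,u+e$ to the diametrically opposite block, in reverse order. That is, it joins
$$u+i\quad\text{to}\quad u+h+e+1-i\qquad(1\le i\le e).$$

Suppose $n$ is even. Then $h\equiv0 \pmod d$. Each $e$ is even, since otherwise the middle arc of the family has equal labels. By Lemma 4.2(2), each nonempty family has exactly two arcs, and these bound a Scharlemann face. Since $h\ge4$, there are two adjacent families. Their label pairs $\{u+1,u+2\}$ and $\{u+3,u+4\}$ are disjoint, contradicting Lemma 4.2(1).

Suppose $n$ is odd. Then $h\equiv d/2\pmod d$. If some family has $e>d/2$, then both numbers
$$i_\pm=\tfrac12\,(e+1\pm d/2)$$
lie in $[1,e]$. They are not integers, because the arc at $u+i_\pm$ would have equal labels. So the arcs at $u+i_\pm-\frac12$ and $u+i_\pm+\frac12$ bound a Scharlemann face. The label pairs of these two faces differ by $d/2$, again contradicting Lemma 4.2(1).

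Hence every family has at most $d/2$ arcs. This forces $n=3$, with three families of exactly $d/2$ arcs each. The six corners between consecutive blocks belong alternately to two triangular faces. Both are Scharlemann faces, and their label pairs differ by $d/2$. This is the same contradiction. $\square$

Thus $P$ is an annulus, and $F\cap P$ consists of $n$ spanning arcs of $P$. There are no circles of intersection, since any such circle would be trivial in $P$ and hence in $F$.

**Lemma 4.4.** *We have $n\in\{2,3,4,6\}$. For some admissible $v$, the triple $(M,\alpha,\beta)$ is homeomorphic to $(M_n(v),0,\infty)$ or, when $n=2$, to a Dehn filling of it along $T_1$. The homeomorphism identifies $F$ with the surface $F$ of §2.*

*Proof.* The curves $\partial P$ cut $T_B$ into annuli $A_1$ and $A_2$, each containing $n$ corners. These two curves have opposite signs, so each $A_j$ abuts the same side of $P$ at both of its ends. The Euler characteristics of the faces sum to
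$$\chi(F)+n=n-1>0.$$
So there is a disk face, say with $k_1\ge2$ corners, all in $A_1$.

This disk compresses the torus $P\cup A_1$. Since $X$ is irreducible, that torus bounds a solid torus $U_1$, around which the core of $P$ winds $k_1$ times. Every boundary curve of a face in $U_1$ crosses $A_1$ coherently, so it is a meridian. As $F$ is incompressible, the faces in $U_1$ are $n/k_1$ meridian disks. Let $U_2$ be the other side of $P$.

*Case 1: $U_2$ contains a disk face.* Then $U_2$ is likewise a solid torus, containing $n/k_2$ meridian disks with $k_2\geq 2$ corners each. So
$$\frac n{k_1}+\frac n{k_2}=n-1,\qquad k_1\mid n,\quad k_2\mid n.$$
Up to order, the solutions $(n,k_1,k_2)$ are $(3,3,3)$, $(4,2,4)$ and $(6,2,3)$.

Give $U_1$ and $U_2$ Seifert fibrations with fiber slope $s$, transverse to the faces and agreeing on $P$. The first return map on $F$ has order $n$. It extends to a periodic map of the torus with a fixed point, so it is conjugate to $\varphi$. Hence $X=X_n$, and $K=K_v$ for some primitive $v$. If $m=1$, the proof of Lemma 2.1 shows that $M(\alpha)$ is a lens space. So $v$ is admissible.

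*Case 2: $U_2$ contains no disk face.* Then $n/k_1\ge n-1$, so $n=k_1=2$. Thus $U_1$ contains a Möbius band $R$ with boundary slope $s$ that meets $F$ in a single essential arc. Identify $F$ with the surface of §2 so that this arc is $E$.

Cut $X$ along $F$. The band $R$ becomes a disk, and $T_B$ becomes an annulus. Take a regular neighborhood of this disk, this annulus and the two copies of $F$. It is homeomorphic to $F\times[0,1]-\operatorname{Int}N(c)$, with the disk corresponding to $E\times[0,1]$.

The regluing map takes $E$ to itself with its direction reversed. It is therefore isotopic to $\varphi$ composed with a power of the Dehn twist along $c$. This power can be removed by twisting along the annulus $c\times[\frac12,1]$. Consequently
$$M=M_2(v)\cup_{T_1}U$$
for some primitive $v=p+qi$ and some manifold $U$.

The band $R$ caps off to a projective plane in $M(\beta)$ that meets $K$ in $|q|$ points. A hyperbolic manifold contains neither a projective plane nor a properly embedded Möbius band, so $|q|\ge2$. By Theorem 3.3, $M_2(v)$ is hyperbolic. Since $M$ is irreducible and atoroidal, $U$ is a solid torus or $T^2\times I$. $\square$

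**Lemma 4.5.** *There is no reducing slope on $T_0$ other than $\alpha$ and $\beta$.*

*Proof.* Suppose $\gamma$ is another. Since $\Delta(\alpha,\gamma)=1$, the manifold $N(\gamma)$ is obtained from $X$ by cutting along $F$ and regluing by a nonzero power $\tau$ of the Dehn twist along $K$. On $H_1(F)$,
$$\tau x=x+t\langle v,x\rangle v\qquad\text{for some }t\neq0.$$
Lemma 4.4 applies to both $\beta$ and $\gamma$, with the same $n$ and the same $F$.

If $n\ge3$, then both monodromies have order $n$, so both have trace $2\cos(2\pi/n)$. But their traces differ by $t\langle v,\zeta v\rangle$ up to sign, and this is $\pm tm\ne0$.

Suppose $n=2$. Let $W$ be $X$ cut along $F$. Let $\iota_0,\iota_1:F\to\partial W$ be the two copies of $F$, so that $X$ is recovered by gluing $\iota_0x$ to $\iota_1x$. Then $N(\gamma)$ is obtained by gluing $\iota_0x$ to $\iota_1\tau x$.

Intersection with the disk $E\times[0,1]$ defines a homomorphism $f:H_1(W)\to\mathbb Z$. Since $\varphi$ acts on $H_1(F)$ as $-1$,
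$$f(\iota_0x)=\langle x,E\rangle,\qquad f(\iota_1x)=-\langle x,E\rangle .$$

The description of $N(\gamma)$ in Lemma 4.4 supplies a curve $c'\subset F$ playing the role of $c$. It satisfies $\langle v,c'\rangle\neq0$, and its top and bottom copies are homologous in $W$. That is,
$$\iota_0c'=-\iota_1\tau c'\quad\text{in }H_1(W).$$
Applying $f$ gives $t\langle v,c'\rangle\langle v,E\rangle=0$. All three factors are nonzero, a contradiction. $\square$

**Theorem 4.6.** *Theorem 1.3 holds. In particular, for admissible $v$, the only reducing slopes of $M_n(v)$ on $T_0$ are $0$ and $\infty$.*

*Proof.* The first statement is Lemmas 4.4 and 4.5. The second follows from it by Lemma 2.1 and Theorem 3.3. $\square$

## §5. Examples of large volume

In this section we show that each of the four families has unbounded volume. We use two known results.

The first concerns the *block* obtained from $F\times[0,1]$ by deleting $\partial F\times[0,1]$ and two curves, one on $F\times0$ and one on $F\times1$, whose classes have intersection number $\pm1$. By Agol [Ag, Lemma 2.3 and its proof], the block has a hyperbolic structure made from one regular ideal octahedron. Its boundary consists of two totally geodesic thrice punctured spheres. Write $V_8$ for its volume.

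The second is the theorem of Futer, Kalfagianni and Purcell [FKP, Theorem 1.1]. Suppose some cusps of a hyperbolic manifold $Z$ are filled along slopes of length at least $\ell>2\pi$, measured on disjoint horoball neighborhoods. Then the result is hyperbolic, with volume at least
$$\bigl(1-(2\pi/\ell)^2\bigr)^{3/2}\operatorname{vol}(Z).$$

**Theorem 5.1.** *For each $n\in\{2,3,4,6\}$, the volumes of the manifolds $M_n(v)$ with $v$ admissible are unbounded.*

*Proof.* Use $(-\frac12,\frac12]$ as the range of levels in $X_n$. Fix an even integer $k>0$, and put $l_j=j/(2k+2)$. For $0\le j\le k$, let $C_j\subset F$ be a curve of class $\eta$ if $j$ is even, and of class $1$ if $j$ is odd. Let $Z$ be the complement in $X_n$ of the $2k+1$ curves $C_j\times\{\pm l_j\}$, and also of $c$ when $n=2$.

Cyclically consecutive curves have intersection number $\pm1$. This remains true across level $\frac12$, since $|\langle\eta,\zeta\eta\rangle|=1$ for $n\ge3$, and $|\langle\eta,1\rangle|=1$ for $n=2$. So $Z$ is a union of at least $2k+1$ blocks glued along thrice punctured spheres. It is hyperbolic, with volume at least $(2k+1)V_8$.

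In the block, fix a small horoball neighborhood of the cusp $\partial F\times[0,1]$. Its cross-section is a Euclidean annulus with geodesic boundary, of some width $w>0$. The two boundary circles have the same length, so copies of this neighborhood fit together to form a neighborhood of the cusp $\partial X_n$ of $Z$. The slope $s$ crosses each annulus $n$ times. Its length is therefore at least $n(2k+1)w$, which exceeds $4\pi$ for large $k$.

For $j=1,\dots,k$ in turn, fill the two curves $C_j\times\{\pm l_j\}$ along the slopes $\pm1/t$, relative to the framing given by the fiber. This amounts to twisting $t$ times along the annulus $C_j\times[-l_j,l_j]$. It returns the manifold $X_n$ and leaves $\partial X_n$, $c$ and the outer curves unchanged. The central curve is replaced by its image under a power of the Dehn twist along $C_j$.

After also filling along $s$, we obtain $M_n(v)$ for some primitive $v$. For large $t$, all the filling slopes have length at least $4\pi$. So $M_n(v)$ is hyperbolic and
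$$\operatorname{vol}M_n(v)\ge(3/4)^{3/2}(2k+1)V_8 .$$

It remains to check that $v$ is admissible. For $n\ge3$, only finitely many primitive $v$ are inadmissible. For $n=2$, an inadmissible $v$ gives a manifold containing a projective plane or a Möbius band, and such a manifold is not hyperbolic. Hence $v$ is admissible for all large $k$. $\square$
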